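\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\U}[1]{\protect\underline{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UZ}{\U{\mathbb{Z}}}
\newcommand{\UB}{\U{\mathbb{B}}}
\newcommand{\UQ}{\U{Q}}
\newcommand{\UL}{\U{L}}
\newcommand{\Upi}{\U{\pi}}
\renewcommand{\star}{\bigstar}

\title[A Mayer--Vietoris sequence for $H\UZ$]{A Mayer--Vietoris Sequence for $H\UZ$ over Cyclic $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

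\begin{document}

\begin{abstract}
We give a short proof of Zeng's computation of the $RO(C_{p^2})$-graded Green functor of $H\UZ$. For any cyclic $p$-group, we glue $H\UZ$ from localizations whose homotopy is already visible in the cellular chains of actual representation spheres. The Mackey functors and their products are then read off from one bidiagonal matrix. The proof uses no Tate spectra or spectral sequences, and it meets no extension problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The solution of the Kervaire invariant problem by Hill, Hopkins and Ravenel \cite{HHR} rests on spectra whose slices are built from representation spheres and $H\UZ$, where $\UZ$ is the constant Mackey functor. This makes the $RO(G)$-graded Green functor $\Upi_\star(H\UZ)$ the input for their slice spectral sequences. The part in degrees $*-V$ with $V$ an actual representation, called the positive cone, is an easy cellular computation. The difficulty lies in the degrees where representations occur with both signs, and in the products there.

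The case $G=C_p$ goes back to Stong and Lewis \cite{Lewis}. The next case is the main theorem of Zeng \cite[Theorem~6.10]{Zeng}, and our purpose is to reprove it.

\begin{customthm}{\ref{thm-main}}[Zeng]
For $G=C_{p^2}$, the homotopy Mackey functors of $H\UZ$ in orientable degrees and their generators are given by Table~\ref{tab-main}. Classes of even degree are triples which multiply coordinatewise, up to an explicit power of $p$. They act on classes of odd degree through these coordinates, and any two classes of odd degree have product zero.
\end{customthm}

Every degree is orientable if $p$ is odd. For $p=2$, Zeng gives a method for the other degrees, and we determine them in Proposition~\ref{prop-sign}.

Zeng argues by induction on quotient groups with the Tate diagram, and settles connecting maps and extensions in one region of $RO(G)$ after another. There are now several other approaches. For $C_4$, Georgakopoulos \cite{Geo} uses spectral sequences of cellular chain complexes, and Yan \cite{Yan} uses generalized Tate squares. For odd $p$, Dugger and Hazel \cite{DH} work in the derived category of $\UZ$-modules, and Ayala, Mazel-Gee and Rozenblyum \cite{AMR} obtain chain complexes for $C_{p^n}$ from a stratification. The closest work to ours is that of Zhang, who treats all cyclic groups and computes the norms as well. It is based on the following result.

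\begin{thm}[{\cite{Zhang}}]
Let $G=C_{p^n}$ and let $\mathcal F_k$ be the family of subgroups of order at most $p^k$. Put $H^{\Phi_k}=\widetilde E\mathcal F_{k-1}\wedge H\UZ$, $H^{h_k}=F(E\mathcal F_{k+},H^{\Phi_k})$ and $H^{t_k}=\widetilde E\mathcal F_k\wedge H^{h_k}$. Then $H\UZ$ is the homotopy limit of a diagram
\[
H^{h_0}\to H^{t_0}\leftarrow H^{h_1}\to\cdots\to H^{t_{n-1}}\leftarrow H^{\Phi_n}.
\]
\end{thm}

We do not use this theorem, but our diagram has the same shape. The simplification is to \emph{invert orientation classes instead of completing at families}, which removes two steps. First, Zhang's leftward arrows come from a factorization theorem, whose completeness hypothesis has to be verified. Ours just invert one more element. Second, the homotopy of the completions and Tate spectra, with the maps between them, needs a separate computation. The homotopy of each of our terms is a ring of fractions of the positive cone, and each arrow sends a fraction to itself. So the positive cone is the only thing we have to compute. The outcome is as follows, where $d^{\pm}=\max(\pm d,0)$.

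\begin{customthm}{\ref{thm-matrix}}
Let $G=C_{p^n}$, and let $\alpha$ be a degree whose $C_{p^k}$-fixed part has even dimension $2d_k$ for every $k$. Then $\Upi_\alpha(H\UZ)$ and $\Upi_{\alpha-1}(H\UZ)$ are the kernel and cokernel of the map
\[
(x_0,\dots,x_n)\longmapsto\big(p^{d_k^+}x_k-p^{d_{k+1}^-}x_{k+1}\big)_{0\le k<n}
\]
between explicit sums of quotients of $\UZ$. This description determines all products.
\end{customthm}

In view of \cite{Zhang}, what we offer is the proof rather than the answer. The ingredients also have precedents. The positive cone and the gold relation are due to Hill, Hopkins and Ravenel \cite{HHRC4}; see also \cite{BD,DH}. We include their short proofs. \v Cech complexes of localized module spectra are studied by Greenlees and May \cite{GM}. For permutation modules, Balmer and Gallauer \cite{BG} observed that the cones of an Euler class and of its orientation class have zero tensor product. They and G\'omez and Miller \cite{GoMi} use the resulting open covers to describe Balmer spectra. Proposition~\ref{prop-MV} rests on the same observation.

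Section~\ref{sec-rep} fixes notation and computes the positive cone. Section~\ref{sec-loc} constructs the Mayer--Vietoris sequence and proves Theorem~\ref{thm-matrix}, with Zeng's theorem on forms of $\UZ$ as a corollary. In Section~\ref{sec-comp} we set $n=2$, and then deal with the sign representation.

\section{Mackey Functors and Representation Spheres}\label{sec-rep}

Throughout, $G=C_{p^n}$ with $n\geq1$ and generator $\gamma$, and $H=H\UZ$. We take two foundational facts for granted. The spectrum $H$ is a commutative ring $G$-spectrum \cite{Ullman}. For a based $G$-CW complex $X$, the group $\Upi_*(X\wedge H)(G/J)$ is the homology of the $J$-fixed subcomplex of the reduced cellular chains of $X$, with restrictions induced by inclusion and transfers by summing over cosets \cite[Section~3]{HHR}.

\subsection{Some $\UZ$-modules}

\begin{defi}
For $0\le k<n$, let $\UQ_k$ be the quotient of $\UZ$ with
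\[
\UQ_k(G/C_{p^l})=\ZZ/p^{(l-k)^+}.
\]
For $\epsilon_1,\dots,\epsilon_n\in\{0,1\}$, the \textbf{form} $\UZ_{\epsilon_1,\dots,\epsilon_n}$ is the subfunctor of $\UZ$ with value $p^{\epsilon_1+\dots+\epsilon_l}\ZZ$ at $G/C_{p^l}$. The quotient of $\UZ$ by this subfunctor is $\UB_{\epsilon_1,\dots,\epsilon_n}$.
\end{defi}

Multiplication by $p^c$ defines a map $\UQ_{k-1}\to\UQ_k$ if $c\ge0$, and a map $\UQ_k\to\UQ_{k-1}$ if $c\ge1$. The latter is injective for $c=1$. We write $\UQ_k\langle x\rangle$ or $\UZ\langle x\rangle$ for a copy of $\UQ_k$ or $\UZ$ in which the element $1$ at $G/G$ is called $x$. The restrictions of $x$ generate the other levels, and we call them $x$ too.

\begin{exam}
For $n=2$ we have $\UB_{1,1}=\UQ_0$, $\UB_{0,1}=\UQ_1$ and $\UB_{1,0}=\UQ_0/p$. As in \cite{Zeng}, the kernel of $\UQ_0\to\UQ_1$ is denoted by $\UB_{1,0}^E$. The Lewis diagrams are
\[
\xymatrix@R=5mm@C=12mm{
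{\UB_{1,1}} & {\UB_{0,1}} & {\UB_{1,0}} & {\UB_{1,0}^E}\\
\ZZ/p^2\ar@/_/[d]_1 & \ZZ/p\ar@/_/[d] & \ZZ/p\ar@/_/[d]_1 & \ZZ/p\ar@/_/[d]_0\\
\ZZ/p\ar@/_/[u]_p\ar@/_/[d] & 0\ar@/_/[u]\ar@/_/[d] & \ZZ/p\ar@/_/[u]_0\ar@/_/[d] & \ZZ/p\ar@/_/[u]_1\ar@/_/[d]\\
0\ar@/_/[u] & 0\ar@/_/[u] & 0\ar@/_/[u] & 0\ar@/_/[u]
}
\]
\end{exam}

\subsection{Degrees and monomials}

For $0\le k<n$, let $\lambda_k$ be $\mathbb C$ with $\gamma$ acting by $e^{2\pi i/p^{n-k}}$. Its kernel is $C_{p^k}$. As in \cite{Zeng}, these are the only rotations that we use in the grading. Nothing is lost, by Remark~\ref{rmk-JO}.

\begin{defi}
An \textbf{even degree} is one of the form
\[
\alpha=2d-m_0\lambda_0-\dots-m_{n-1}\lambda_{n-1},\qquad d,m_k\in\ZZ,
\]
and $\alpha-1$ is then an \textbf{odd degree}. Together these are the \textbf{orientable} degrees. We call $\alpha$ \textbf{positive} if all $m_k\ge0$. For $0\le k\le n$ we put
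\[
d_k=d_k(\alpha)=\tfrac12\dim\alpha^{C_{p^k}}=d-(m_k+\dots+m_{n-1}).
\]
\end{defi}

Thus $d_n=d$ and $m_k=d_{k+1}-d_k$, so $(d_0,\dots,d_n)\in\ZZ^{n+1}$ is arbitrary and determines $\alpha$. Classes of even degree are central, since the twist on $S^{\lambda_k}\wedge S^{\lambda_k}$ is equivariantly homotopic to the identity (see \cite{Dugger} for sign conventions).

The \textbf{Euler class} $a_k\in\Upi_{-\lambda_k}(H)(G/G)$ comes from the inclusion $S^0\to S^{\lambda_k}$. The \textbf{orientation class} $u_k\in\Upi_{2-\lambda_k}(H)(G/G)$ is given by the fundamental cycle of $S^{\lambda_k}$, which is $G$-fixed. For $0\le k<n$, exactly one formal Laurent monomial in $a_0,\dots,a_k,u_k,\dots,u_{n-1}$ has degree $\alpha$, namely
\[
t_k=t_k(\alpha)=a_0^{m_0}\cdots a_{k-1}^{m_{k-1}}\cdot a_k^{-d_k}u_k^{d_{k+1}}\cdot u_{k+1}^{m_{k+1}}\cdots u_{n-1}^{m_{n-1}}.
\]
Note that $t_k(\alpha+\beta)=t_k(\alpha)t_k(\beta)$.

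\subsection{The positive cone}

\begin{lem}\label{lem-cone}
Let $\alpha$ be positive, so that $d_0\le\dots\le d_n$. Then $\Upi_{\alpha-1}(H)=\U0$ and
\[
\Upi_\alpha(H)=\begin{cases}
\UQ_k\langle t_k\rangle&\text{if $d_k<0\le d_{k+1}$,}\\
\UZ\langle t_0\rangle&\text{if $d_0=0$,}\\
\U0&\text{if $d_0>0$ or $d_n<0$.}
\end{cases}
\]
\end{lem}

\begin{proof}
Write $V=\sum m_k\lambda_k$ as a sum of planes $V_1+\dots+V_r$ with kernels $K_1\supseteq\dots\supseteq K_r$, and put $W_s=V_1+\dots+V_s$. Cut $V_s\setminus0$ into $|G/K_s|$ rays and as many sectors, permuted cyclically by $\gamma$, and take their products with $W_{s-1}$. Since $K_s$ acts trivially on $W_s$, this builds $S^{W_s}$ from $S^{W_{s-1}}$ with one orbit $G/K_s$ of cells in each of the dimensions $2s-1$ and $2s$. The reduced chain complex of $S^V$ is therefore
\[
\ZZ\leftarrow\ZZ[G/K_1]\xleftarrow{1-\gamma}\ZZ[G/K_1]\leftarrow\cdots\leftarrow\ZZ[G/K_r]\xleftarrow{1-\gamma}\ZZ[G/K_r],
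\]
where the boundary of each $(2s+1)$-cell is the fundamental cycle $[S^{W_s}]$.

Now take $J$-fixed points. The $J$-orbit sums form a basis of $\ZZ[G/K]^J$ which $\gamma$ permutes cyclically. So the kernel of $1-\gamma$ is spanned by the sum of all cells, and its image is the kernel of the augmentation. Hence the odd homology vanishes, and the homology in dimension $2s$ is generated by $[S^{W_s}]$. This class has infinite order if $s=r$. Otherwise its order is $[J:J\cap K_{s+1}]$, the size of a $J$-orbit in $G/K_{s+1}$. So we get $\UZ$ for $s=r$, and $\UQ_k$ if $V_{s+1}=\lambda_k$.

The class of $[S^{W_s}]$ in $S^V$ is the product of the orientation classes of $V_1,\dots,V_s$ and the Euler classes of $V_{s+1},\dots,V_r$. Take $s=d$. Then $s=r$ means $d_0=0$, and the product is $t_0$. Likewise $V_{s+1}=\lambda_k$ means $d_k<0\le d_{k+1}$, and the product is $t_k$.
\end{proof}

\begin{lem}[The gold relation]\label{lem-gold}
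For $0<k<n$ we have $a_ku_{k-1}=p\,a_{k-1}u_k$.
\end{lem}

\begin{proof}
The $p$-th power map $S^{\lambda_{k-1}}\to S^{\lambda_k}$ defines a class $c$. The map fixes $0$ and $\infty$, so $ca_{k-1}=a_k$. It has degree $p$ and $\Upi_{2-\lambda_k}(H)=\UZ$, so $cu_{k-1}=pu_k$. Both sides of the relation thus equal $ca_{k-1}u_{k-1}$.
\end{proof}

\begin{rmk}\label{rmk-JO}
Any other nontrivial rotation is a tensor power $\lambda'=\lambda_k^{\otimes r}$ with $r>0$ prime to $p$, and $S^{\lambda'}\wedge H\simeq S^{\lambda_k}\wedge H$. This fact is attributed to Hu and Kriz in \cite{Zeng}. To see it, note that both spheres have homology $\UQ_k$ in dimension $0$ and $\UZ$ in dimension $2$. On these, the $r$-th power map $f$ induces $1$ and $r$. The transfer $g$ of the $C_{p^k}$-equivariant identity map induces $0$ and $p^{n-k}$. If $ir+jp^{n-k}=1$, then $if+jg$ is a homology isomorphism.
\end{rmk}

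\section{$H\UZ$ and Its Localizations}\label{sec-loc}

\subsection{The Mayer--Vietoris sequence}

If $x$ is one of the classes $a_k,u_k$, let $H[x^{-1}]$ be the telescope of multiplication by $x$, an $H$-module under $H$. For a set $S$ of such classes, let $H[S^{-1}]$ be the smash product over $H$ of their telescopes. This is functorial for inclusions of sets. By compactness of spheres, $\Upi_\star(H[S^{-1}])$ is the Green functor of fractions $S^{-1}\Upi_\star(H)$.

\begin{defi}
We put
\begin{align*}
L_k&=H[a_0^{-1},\dots,a_{k-1}^{-1},u_k^{-1},\dots,u_{n-1}^{-1}]&&\text{for $0\le k\le n$,}\\
T_k&=L_k[a_k^{-1}]=L_{k+1}[u_k^{-1}]&&\text{for $0\le k<n$.}
\end{align*}
\end{defi}

\begin{prop}\label{prop-MV}
There is a cofibre sequence of $H$-modules
\[
H\longrightarrow\bigvee_{k=0}^nL_k\xrightarrow{\ \partial\ }\bigvee_{k=0}^{n-1}T_k,
\]
where the $k$-th component of $\partial$ is the difference of the localization maps $L_k\to T_k$ and $L_{k+1}\to T_k$.
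\end{prop}

\begin{proof}
Put $M_k=H[a_0^{-1},\dots,a_{k-1}^{-1}]$ and consider the square
\[
\xymatrix@R=6mm{M_k\ar[r]\ar[d]&M_{k+1}\ar[d]\\ L_k\ar[r]&T_k.}
\]
If $F$ is the fibre of the left map, then $F[a_k^{-1}]$ is the fibre of the right one. The group $C_{p^k}$ acts trivially on $\lambda_k,\dots,\lambda_{n-1}$, so $u_k,\dots,u_{n-1}$ restrict to units there. Hence $F$ is $C_{p^k}$-equivariantly contractible. All cells of $S^{\lambda_k}/S^0$ have type $G/C_{p^k}$, so $a_k\colon F\to S^{\lambda_k}\wedge F$ is an equivalence. Thus $F\simeq F[a_k^{-1}]$, and the square is a homotopy pullback.

We have $M_0=H$ and $M_n=L_n$, and the map $M_{k+1}\to T_k$ is the composite $M_{k+1}\to L_{k+1}\to T_k$. Substituting each square into the one before gives
\[
H\simeq L_0\times_{T_0}L_1\times_{T_1}\cdots\times_{T_{n-1}}L_n,
\]
which is the fibre of $\partial$.
\end{proof}

\subsection{Homotopy of the localizations}

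Each of $L_k$ and $T_k$ inverts $a_j$ or $u_j$ for every $j$, so any degree can be moved into the positive cone by a unit.

\begin{lem}\label{lem-local}
The homotopy of $L_k$ and $T_k$ vanishes in odd degrees. In an even degree $\alpha$ we have $\Upi_\alpha(T_k)=\UQ_k\langle t_k\rangle$ and
\[
\UL_k(\alpha):=\Upi_\alpha(L_k)=\begin{cases}
\UQ_k\langle t_k\rangle&\text{if $d_k<0$ and $k<n$,}\\
\UQ_{k-1}\langle t_{k-1}\rangle&\text{if $d_k\ge0$ and $k>0$,}\\
\UZ\langle t_0\rangle&\text{if $d_k=0$ and $k=0$,}\\
\U0&\text{otherwise.}
\end{cases}
\]
In the first three cases, call the displayed generator $e_k(\alpha)$. It maps to $p^{d_k^+}t_k$ in $T_k$ and to $p^{d_k^-}t_{k-1}$ in $T_{k-1}$. Moreover
\[
e_k(\alpha)e_k(\beta)=p^{c_k}e_k(\alpha+\beta),\qquad c_k=d_k(\alpha)^++d_k(\beta)^+-d_k(\alpha+\beta)^+.
\]
\end{lem}

\begin{proof}
Let $f=a_0\cdots a_{k-1}u_k\cdots u_{n-1}$, so that $\Upi_\alpha(L_k)$ is the colimit of $\Upi_{\alpha+N|f|}(H)$ under multiplication by $f$. The degree $|f|$ has $m_j=1$ and $d_j=j-k$ for all $j$. For large $N$, the degree $\alpha+N|f|$ is therefore positive, with $d_j<0$ for $j<k$, with $d_j>0$ for $j>k$, and with $d_k$ unchanged. Lemma~\ref{lem-cone} gives the four listed cases, and zero in odd degrees. Multiplication by $f$ takes the generating monomial for $N$ to the one for $N+1$, so the colimit is as stated. For $T_k$, use $a_kf$ in place of $f$. Then $d_k<0\le d_{k+1}$ for all large $N$.

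The remaining claims are immediate for $e_0=t_0$ and $e_n=t_{n-1}$. For $0<k<n$, consider the following elements of $\Upi_\star(L_k)$:
\[
y=\frac{u_{k-1}}{a_{k-1}},\qquad z=\frac{a_k}{u_k},\qquad w=a_0^{m_0}\cdots a_{k-1}^{m_{k-1}}u_k^{m_k}\cdots u_{n-1}^{m_{n-1}}.
\]
We have $t_{k-1}=wy^{d_k}$ in $T_{k-1}$ and $t_k=wz^{-d_k}$ in $T_k$, while $e_k=wy^{d_k^+}z^{d_k^-}$. All three formulas now follow from $yz=p$, which is Lemma~\ref{lem-gold}.
\end{proof}

\subsection{The Green functor}

We write an element $\sum x_ke_k(\alpha)$ of $\bigoplus\UL_k(\alpha)$, at any level $G/J$, by its \textbf{coordinates} $(x_0,\dots,x_n)$. It is understood that $x_0=0$ if $d_0>0$, and that $x_n=0$ if $d_n<0$. As in \cite{Zeng}, the symbol $\Sigma^{-1}$ denotes a connecting homomorphism.

\begin{thm}\label{thm-matrix}
For every even degree $\alpha$ there is an exact sequence of Mackey functors
\[
\U0\to\Upi_\alpha(H)\to\bigoplus_{k=0}^n\UL_k(\alpha)\xrightarrow{\ \partial\ }\bigoplus_{k=0}^{n-1}\UQ_k\langle t_k\rangle\xrightarrow{\Sigma^{-1}}\Upi_{\alpha-1}(H)\to\U0,
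\]
where $\partial(x)_k=p^{d_k^+}x_k-p^{d_{k+1}^-}x_{k+1}$. If $x$ and $y$ are classes at the same level, of even degrees $\alpha$ and $\beta$, then
\[
(xy)_k=p^{c_k}x_ky_k,\qquad x\cdot\Sigma^{-1}t_k(\beta)=p^{d_k(\alpha)^+}x_k\,\Sigma^{-1}t_k(\alpha+\beta).
\]
The product of two classes of odd degree is zero.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-local}, the long exact sequence of Proposition~\ref{prop-MV} breaks up into these pieces. The first product formula holds because localization is a ring map. The second holds because $\Sigma^{-1}$ is a module map and $x$ maps to $p^{d_k^+}x_kt_k$ in $T_k$. A class of odd degree maps to zero in every $L_k$, and hence so does a product of two such classes. That product has even degree, so it vanishes by exactness.
\end{proof}

\subsection{Forms of $\UZ$}

Although it is not needed below, \cite[Theorem~5.9]{Zeng} follows quickly.

\begin{cor}
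If $d_0=0$ and $d_k=-\epsilon_k\in\{0,-1\}$ for $k\ge1$, then $\Sigma^{-\alpha}H\simeq H\UZ_{\epsilon_1,\dots,\epsilon_n}$.
\end{cor}

\begin{proof}
In degree $\alpha+2j$ with $j>0$, we have $\UL_0=\U0$ and each $\UL_{k+1}\to\UQ_k$ is an isomorphism. For $j<0$, we have $\UL_n=\U0$ and each $\UL_k\to\UQ_k$ is an isomorphism. In both cases $\partial$ is triangular and invertible. For $j=0$, each $\UL_k\to\UQ_k$ is onto and each $\UL_{k+1}\to\UQ_k$ is injective. So $\partial$ is onto, and $x_0$ embeds its kernel in $\UZ$. At $G/C_{p^l}$ the index is $\prod_{k\ge1}|\UQ_{k-1}|/|\UL_k|=p^{\epsilon_1+\dots+\epsilon_l}$.
\end{proof}

\section{Computation for $C_{p^2}$}\label{sec-comp}

\subsection{The orientable degrees}

Let $n=2$ and $\alpha=2d-m_0\lambda_0-m_1\lambda_1$. Then $(d_0,d_1,d_2)=(d-m_0-m_1,\,d-m_1,\,d)$ and
\[
t_0=a_0^{-d_0}u_0^{d_1}u_1^{m_1},\qquad t_1=a_0^{m_0}a_1^{-d_1}u_1^{d_2}.
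\]

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l|l|l|l}
&\text{summand}&\text{name}&\text{coordinates}&\text{condition}\\ \hline
1&\UZ&t_0&(1,1,p^{d_1})&d_0=0\text{ and }(d_1>0\text{ or }d_1=0\le d_2)\\
2&\UZ_{0,1}&pt_0&(p,p,0)&d_0=0,\ d_1=0,\ d_2<0\\
3&\UZ_{1,0}&pt_0&(p,1,1)&d_0=0,\ d_1=-1,\ d_2\ge0\\
4&\UZ_{1,1}&p^2t_0&(p^2,0,0)&d_0=0\text{ and }(d_1<-1\text{ or }d_1=-1\ge d_2)\\
5&\UB_{1,1}&t_0&(1,1,p^{d_1})&d_0<0\text{ and }(d_1>0\text{ or }d_1=0\le d_2)\\
6&\UB_{1,0}^E&pt_0&(p,p,0)&d_0<0,\ d_1=0,\ d_2<0\\
7&\UB_{0,1}&t_1&(p,1,1)&d_0<0,\ d_1=-1,\ d_2\ge0\\
8&\UB_{0,1}&t_1&(0,1,1)&d_1<-1,\ d_2\ge0\\ \hline
9&\UB_{1,1}&\Sigma^{-1}t_0&&d_0>0\text{ and }(d_1<-1\text{ or }d_1=-1\ge d_2)\\
10&\UB_{1,0}&\Sigma^{-1}t_0&&d_0>0,\ d_1=-1,\ d_2\ge0\\
11&\UB_{0,1}&\Sigma^{-1}t_1&&d_2<0\text{ and }(d_1>0\text{ or }d_1=0<d_0)
\end{array}
\]
\caption{Summands of $\Upi_\alpha(H)$ (lines 1--8) and $\Upi_{\alpha-1}(H)$ (lines 9--11), with their generators at $G/G$}\label{tab-main}
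\end{table}

\begin{thm}\label{thm-main}
For $G=C_{p^2}$, each of $\Upi_\alpha(H)$ and $\Upi_{\alpha-1}(H)$ is the direct sum of those entries in its part of Table~\ref{tab-main} whose condition holds. In degree $\alpha-1$ we have the relations
\[
p^{d_1^-}\Sigma^{-1}t_0=p^{d_1^+}\Sigma^{-1}t_1,\qquad\Sigma^{-1}t_0=0\text{ if }d_0\le0,\qquad\Sigma^{-1}t_1=0\text{ if }d_2\ge0.
\]
At every level, products are given by the following rules, where $x$ and $y$ have even degrees $\alpha$ and $\beta$.
\begin{itemize}
\item $xy=(x_0y_0,\,p^cx_1y_1,\,x_2y_2)$. Here $c=\min(|d_1(\alpha)|,|d_1(\beta)|)$ if $d_1(\alpha)$ and $d_1(\beta)$ have opposite signs, and $c=0$ otherwise.
\item $x\cdot\Sigma^{-1}t_0(\beta)=x_0\Sigma^{-1}t_0(\alpha+\beta)$ and $x\cdot\Sigma^{-1}t_1(\beta)=x_2\Sigma^{-1}t_1(\alpha+\beta)$.
\item Two classes of odd degree have product zero.
\end{itemize}
\end{thm}

\begin{proof}
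The relations and products are those of Theorem~\ref{thm-matrix}, where now
\[
\partial(x_0,x_1,x_2)=(x_0-p^{d_1^-}x_1,\ p^{d_1^+}x_1-x_2)\in\UQ_0\oplus\UQ_1.
\]
It remains to find the kernel and cokernel. Recall that $\UL_0$ is $\UQ_0$, $\UZ$ or $\U0$ according as $d_0$ is negative, zero or positive, and that $\UL_2$ is $\UQ_1$ for $d_2\ge0$ and $\U0$ otherwise.

Suppose $d_1\ge0$. Then $\UL_1\to\UQ_0$ is an isomorphism. Cancelling it sets $x_1=x_0$ and leaves
\[
\UL_0\oplus\UL_2\to\UQ_1\langle t_1\rangle,\qquad(x_0,x_2)\mapsto p^{d_1}x_0-x_2.
\]
If $d_2\ge0$, this map is onto with kernel isomorphic to $\UL_0$. If $d_2<0<d_1$, it is the zero map $\UL_0\to\UQ_1$. If $d_2<0=d_1$, it is the canonical map from $\UQ_0$, $\UZ$ or $\U0$ to $\UQ_1$. These cases give lines 1, 2, 5, 6 and 11.

Suppose $d_1<0$. Then $\UL_1\to\UQ_1$ is an isomorphism. Cancelling it sets $x_1=x_2$ and leaves
\[
\UL_0\oplus\UL_2\to\UQ_0\langle t_0\rangle,\qquad(x_0,x_2)\mapsto x_0-p^{-d_1}x_2.
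\]
If $d_1<-1$ or $d_2<0$, this map vanishes on $\UL_2$, which accounts for line 8. What remains is the canonical map from $\UQ_0$, $\UZ$ or $\U0$ to $\UQ_0$, giving lines 4 and 9. If $d_1=-1$ and $d_2\ge0$, then $\UL_2$ maps isomorphically onto $p\UQ_0$. What remains is the canonical map from $\UQ_0$, $\UZ$ or $\U0$ to $\UQ_0/p$, giving lines 7, 3 and 10.
\end{proof}

In \cite{Zeng} the generators at $G/G$ are sorted by $m_0$ and $m_1$. To get that form, put $j=d_1$ and substitute $d_0=j-m_0$ and $d_2=j+m_1$ in Table~\ref{tab-main}. Then
\[
t_0=a_0^{m_0-j}u_0^{j}u_1^{m_1},\qquad t_1=a_0^{m_0}a_1^{-j}u_1^{m_1+j},
\]
and we obtain Table~\ref{tab-regions}. This is the list of \cite[Theorem~6.10]{Zeng}, together with the region $m_0=0>m_1$, which is pulled back from $C_p$ there.

\begin{table}[ht]
\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{region}&\ZZ&\ZZ/p^2&\ZZ/p\\ \hline
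m_0\ge0,\ m_1\ge0&t_0&t_0\ (0\le j<m_0)&t_1\ (-m_1\le j<0)\\ \hline
m_0<0,\ m_1\le0&p^2t_0&\Sigma^{-1}t_0\ (m_0<j<0)&\Sigma^{-1}t_1\ (0\le j<-m_1)\\ \hline
m_0=0,\ m_1<0&pt_0&&\Sigma^{-1}t_1\ (0<j<-m_1)\\ \hline
m_0>0,\ m_1<0&t_0&t_0\ (0<j<m_0)&\Sigma^{-1}t_1\ (0<j<-m_1)\\
&&&pt_0\ (j=0)\\ \hline
m_0<-1,\ m_1>0&p^2t_0&\Sigma^{-1}t_0\ (m_0<j<-1)&t_1\ (-m_1\le j<-1)\\
&&&\Sigma^{-1}t_0\ (j=-1)\\ \hline
m_0=-1,\ m_1>0&pt_0&&t_1\ (-m_1\le j<-1)
\end{array}
\]
\caption{Generators of $\Upi_{*-m_0\lambda_0-m_1\lambda_1}(H)(G/G)$. The copy of $\ZZ$ occurs at $j=m_0$.}\label{tab-regions}
\end{table}

The name of an even generator is its image in $L_0$ (lines 1--6) or in $L_1$ (lines 7 and 8). In a degree with only one summand, that image determines the class. A product landing there is thus found by multiplying fractions in a single localization, which is Zeng's rule of multiplying names. Two summands occur only when lines 4 and 8 both apply, and then both images are needed.

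\begin{exam}[The exotic multiplication]
For $m\ge1$, the class $pu_1^m/u_0$ is on line 3 and has coordinates $(p,1,1)$. For $r\ge2$ its $r$-th power is $(p^r,1,1)=p^{r-2}(p^2,0,0)+(0,1,1)$. In terms of names,
\[
\Big(\frac{pu_1^m}{u_0}\Big)^r=\frac{p^ru_1^{rm}}{u_0^r}+a_0^{-r}a_1^ru_1^{r(m-1)},
\]
which is \cite[Proposition~6.9]{Zeng}.
\end{exam}

\subsection{The sign representation}

Finally let $p=2$. It costs nothing to allow any $n$. Let $\sigma$ be the sign representation and $G'$ its kernel, so that $\lambda_{n-1}=2\sigma$ and $a_{n-1}=a_\sigma^2$. The degrees not yet covered are $\beta-\sigma$ with $\beta$ orientable.

For $J\subseteq G'$, the shearing isomorphism $G/J_+\wedge S^\sigma\cong G/J_+\wedge S^1$ identifies $\Upi_{\beta-\sigma}(H)(G/J)$ with $\Upi_{\beta-1}(H)(G/J)$, with $\gamma$ now acting by $-1$. So Theorem~\ref{thm-matrix} already describes these levels and their products. We need the top level and the two maps joining it to $G/G'$. Let $C(\alpha)$ and $C'(\alpha)$ be the two-term complexes given by $\partial$ at $G/G$ and at $G/G'$.

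\begin{prop}\label{prop-sign}
Let $\alpha$ be an even degree.
\begin{enumerate}
\item The groups $\Upi_{\alpha-\sigma}(H)(G/G)$ and $\Upi_{\alpha-\sigma-1}(H)(G/G)$ are the kernel and cokernel of $\partial$ on $C(\alpha)/2$, with generators renamed $a_\sigma e_k$ and $a_\sigma t_k$.
\item If these kernels count as even and these cokernels as odd, the product rules of Theorem~\ref{thm-matrix} hold at $G/G$ in all degrees, with the factors $a_\sigma$ carried along. Here $a_\sigma^2=a_{n-1}$ has coordinates $(2^{n-1},\dots,2,1,1)$.
\item In degree $\alpha-\sigma$, the map $Tr_{G'}^G$ is zero and $Res^G_{G'}$ is the connecting map of
\[
0\to C'(\alpha)\xrightarrow{\ 2\ }C(\alpha)\to C(\alpha)/2\to0.
\]
In degree $\alpha-\sigma-1$, the map $Res^G_{G'}$ is zero and $Tr^G_{G'}$ is the connecting map of
\[
0\to C(\alpha)/2\xrightarrow{a_{n-1}}C(\alpha-2\sigma)\xrightarrow{Res}C'(\alpha-2\sigma)\to0.
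\]
\end{enumerate}
\end{prop}

\begin{proof}
For any $G$-spectrum $X$, the cofibre sequence $G/G'_+\to S^0\to S^\sigma$ gives the standard long exact sequence \cite[Lemma~4.2]{HHRC4}
\[
\cdots\to\pi^{G'}_\beta X\xrightarrow{Tr}\pi^G_\beta X\xrightarrow{a_\sigma}\pi^G_{\beta-\sigma}X\xrightarrow{Res}\pi^{G'}_{\beta-1}X\to\cdots,
\]
where $\pi^J_\beta X=\Upi_\beta(X)(G/J)$. Let $X$ be $L=\bigvee L_k$ or $T=\bigvee T_k$. By Lemma~\ref{lem-local} its odd homotopy vanishes, and in degree $\alpha$ the transfer is injective with image $2\pi_\alpha^GX$. Hence
\[
\pi^G_{\alpha-\sigma}X=a_\sigma\cdot(\pi^G_\alpha X)/2,\qquad\pi^G_{\alpha-\sigma-1}X=0.
\]
Now the proof of Theorem~\ref{thm-matrix} gives (1) and (2). The coordinates of $a_{n-1}$ are determined by $x_n=1$ and $\partial x=0$.

Each of the two maps claimed to vanish in (3) goes from a group that maps to zero in $L$ to a group that injects into the homotopy of $L$. So it vanishes by naturality. The two short exact sequences are the sequence above for $X=L,T$, with $\beta=\alpha$ and $\beta=\alpha-\sigma$ respectively.

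Their connecting maps are identified by the usual $3\times3$ argument. Write $Y'\to Y\to Y''$ for $G/G'_+\to S^0\to S^\sigma$ in the first case, and for its rotation $S^0\to S^\sigma\to\Sigma G/G'_+$ in the second. Given $x\in\pi^G_\beta(Y''\wedge H)$, lift its image in $Y''\wedge L$ to a class $\tilde x$ of $Y\wedge L$. Then $\partial\tilde x$ comes from a class $z$ of $Y'\wedge T$. The fibre $P$ of $Y\wedge L\to Y''\wedge T$ sits in a cofibre sequence
\[
Y'\wedge H\to P\to(Y''\wedge H)\vee(Y'\wedge T).
\]
A lift of $\tilde x$ to $P$ maps to $(x,z)$, because $x$ and $z$ are determined by their images in $Y''\wedge L$ and $Y\wedge T$. So the boundary of $x$, which is its restriction in the first case and its transfer in the second, equals $\pm\Sigma^{-1}z$. The sign is immaterial, since the groups in (1) are killed by $2$.
\end{proof}

\begin{exam}
Let $G=C_4$ and $\alpha=3\lambda_0-4\sigma$. The triple $(d_0,d_1,d_2)$ is $(1,-2,0)$ for $\alpha$ and $(0,-3,0)$ for $\alpha-2\sigma$. The kernel of $\partial$ on $C'(\alpha-2\sigma)$ is $\ZZ$, generated by $(2,0,0)$. In $C(\alpha-2\sigma)$ we have $\partial(2,0,0)=2t_0(\alpha-2\sigma)=a_1t_0(\alpha)$. So this generator transfers to $\Sigma^{-1}a_\sigma t_0(\alpha)$, the nonzero element of $\Upi_{\alpha-\sigma-1}(H)(G/G)=\ZZ/2$. This is an exotic transfer of the kind found in \cite[Section~6.1]{Zeng}.
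\end{exam}

\end{document}
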